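\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\AC}{\mathrm{AC}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\eps}{\varepsilon}

\title{Polylog-wise Independent Permutations Fool $\AC^0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random permutation of $[n]$ is $k$-wise independent if its values at any $k$ points are distributed as for a uniform permutation. We show that every such permutation $\eps$-fools all circuits of depth $d$ and size $s\geq n$ that read the tables of the permutation and its inverse, where
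\[
k = O(\log s)^{d-1}\cdot(\log\log s)^2\cdot\log(s/\eps).
\]
For fixed $d\geq2$ and $\eps\leq 1/s$, this is optimal up to the factor $(\log\log s)^2$ when the circuit may also compare two values. As a consequence, $\AC^0$ cannot tell a random block of a $k$-design from a random set of the same size. To our knowledge, no analogue of Braverman's theorem had been published for permutations or designs.

The proof has two parts. We show that $\AC^0$ has exponentially decaying Fourier tails on the symmetric group. We then show that bounded independence fools every circuit, of any depth, whose gates all have such tails. The second part uses an estimate for the random transposition walk at imaginary times in place of probabilistic polynomials.
\end{abstract}

\section{Motivation and Results}

For which distributions does a constant-depth circuit see nothing more than the low-order marginals? We study this question for the uniform distribution on the symmetric group $S_n$. Throughout, $n\geq 4$, $0<\eps\leq 1/2$, and $\log$ is to base $2$.

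\paragraph{Bounded independence and $\AC^0$.}
Linial and Nisan~\cite{LN} conjectured that polylog-wise independent bits fool $\AC^0$. Bazzi~\cite{Bazzi} proved this for depth two (see also Razborov~\cite{Razborov}), and Braverman~\cite{Braverman} proved it for every constant depth. Tal~\cite{Tal} lowered the required independence to $(\log(s/\eps))^{O(d)}$. Harsha and Srinivasan~\cite{HS} obtained $(\log s)^{3d+O(1)}\log(1/\eps)$, which has the right dependence on $\eps$. They report an improvement of $3d$ to $2.5d$ by Tal, and ask whether the exponent can be $d+O(1)$, or even $d-1$.

No such theorem holds for general distributions. Bogdanov, Ishai, Viola and Williamson~\cite{BIVW} showed that one OR gate can distinguish two distributions whose marginals agree up to order $\Omega(\sqrt n)$. Bogdanov et al.~\cite{BDFIKS} then asked which distributions behave like uniform bits in this respect. For the related problem of $L_2$-approximation, Chandrasekaran, Gaitonde, Moitra and Vasilyan~\cite{CGMV} and Feng, Yang, Yu and Zhang~\cite{FYYZ} recently treated high-temperature spin systems. Their hypotheses concern dynamics that change one coordinate at a time, which cannot be done in a permutation.

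\paragraph{Permutations.}
A distribution $\mu$ on $S_n$ is \emph{$k$-wise independent} if, for any $k'\leq k$ distinct points $i_1,\dots,i_{k'}$, the tuple $(\pi(i_1),\dots,\pi(i_{k'}))$ is uniform among tuples of distinct points. There are such distributions supported on only $n^{O(k)}$ permutations~\cite{KLP}. The notion is a standard one in derandomization~\cite{KNR,AL} and in the analysis of block ciphers~\cite{LTV}.

A Boolean function on $S_n$ is \emph{$r$-local} if it depends on at most $r$ of the $2n$ values $\pi(i)$ and $\pi^{-1}(j)$. Entries of the permutation matrix and binary digits of a value are $1$-local, and comparisons $[\pi(i)<\pi(j)]$ are $2$-local. Let $\AC^0_r(s,d)$ be the class of circuits whose input gates are arbitrary $r$-local functions, followed by at most $d$ layers of unbounded fan-in AND and OR gates, with at most $s$ gates in all. Negations are free. We say that $\mu$ \emph{$\eps$-fools} $f$ if the expectations of $f$ under $\mu$ and under the uniform distribution differ by at most $\eps$.

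\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $d,r\geq1$ and $s\geq n$, every $k$-wise independent distribution on $S_n$ $\eps$-fools $\AC^0_r(s,d)$, provided that
\[
k\geq C^d\cdot r(\log s)^{d-1}\cdot\log^2(r\log s)\cdot\log(s/\eps).
\]
\end{theorem}

In particular, $(\log s)^{d+o(1)}\log(1/\eps)$-wise independence suffices for fixed $d$ and $r$. By linear programming duality, as in~\cite{Bazzi}, the theorem also gives sandwiching polynomials of degree $k$ in the entries of the permutation matrix.

We see no direct reduction to the theorem for bits. A small circuit tells a random permutation from a random function by looking for a collision, and a $k$-wise independent permutation need not come with any underlying string of independent bits.

\paragraph{Consequences.}
Recall that a \emph{$k$-design} is a nonempty family of $m$-subsets of $[n]$, with $m\geq k$, that covers every $k$-set equally often.

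\begin{corollary}\label{cor:designs}
Let $s\geq n$, and let $k$ be as in Theorem~\ref{thm:main} with $r=1$. Let $U$ be the uniform distribution on the rearrangements of a fixed string of length $n$, over any alphabet. If $\nu$ is a distribution on these rearrangements with the same $k$-wise marginals as $U$, then no circuit of size $s$ and depth $d$, whose inputs are predicates of single symbols, distinguishes $\nu$ from $U$ with advantage more than $\eps$. This applies in particular to a random block of any $k$-design, whatever its block size.
\end{corollary}

The theorem also shows that $\AC^0$ cannot tell a polylog-wise independent relabelling of a fixed graph from a uniformly random relabelling, since adjacency after relabelling is $2$-local. It extends to approximate independence as well. Alon and Lovett~\cite{AL} showed that a $\delta$-almost $k$-wise independent permutation is $\delta n^{O(k)}$-close to an exactly $k$-wise independent one. So for small enough $\delta$, the theorem covers the explicit families of Kaplan, Naor and Reingold~\cite{KNR}.

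\paragraph{From Fourier concentration to bounded independence.}
Let $V_j$ be the space of real functions on $S_n$ that are polynomials of degree at most $j$ in the entries $[\pi(a)=b]$. Let $\Pi_j$ be the orthogonal projection onto $V_j$ under the uniform distribution.

\begin{definition}
For an integer $D\geq1$, a function $f:S_n\to\{0,1\}$ is \emph{$D$-concentrated} if $\norm{f-\Pi_jf}_2\leq 2\cdot2^{-j/D}$ for every integer $j\geq0$.
\end{definition}

Our first ingredient carries the theorem of Linial, Mansour and Nisan~\cite{LMN}, in Tal's sharp form, over to $S_n$.

\begin{theorem}\label{thm:tails}
Let $s\geq2$. Every function in $\AC^0_r(s,d)$ is $D$-concentrated for an integer $D=D(r,s,d)$ with $r\leq D\leq C_0^d\, r(\log s)^{d-1}$, where $C_0$ is an absolute constant.
\end{theorem}

Putting Theorem~\ref{thm:tails} into Braverman's argument would give a version of Theorem~\ref{thm:main} with exponent about $3d$. Our second ingredient, which is the main technical result, avoids this loss. It makes no assumption on the depth.

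\begin{theorem}\label{thm:general}
Consider a circuit on $S_n$ with $S$ gates, made of NOT gates, AND gates of fan-in two, and input gates that are Boolean functions in $V_D$. Suppose that every gate computes a $D$-concentrated function. Then the circuit is $\eps$-fooled by every $k$-wise independent distribution, for some
\[
k=O\bigl(D\cdot\log^2(D\log n)\cdot\log(S/\eps)\bigr).
\]
\end{theorem}

\paragraph{Lower bounds.}
An example of Mansour, reported in~\cite{LV}, adapts to permutations.

\begin{theorem}\label{thm:lower}
Let $a,d\geq2$ and $r,t\geq1$ be integers, and suppose that $u=rta^{d-1}$ is at most $n/2$. There is a circuit in $\AC^0_{2r}(O(ta^{d-1}2^a),d)$ that accepts a uniform permutation with probability $2^{-t}$, and accepts a certain $(u-1)$-wise independent permutation with probability $0$.
\end{theorem}

Take $d$ fixed, $s\geq n^2$ and $a=\lfloor(\log s)/3\rfloor$. Then independence $\Omega(r(\log s)^{d-1}\log(1/\eps))$ is necessary for $\AC^0_{2r}(s,d)$, as long as this quantity is at most a small multiple of $n$. For $\eps\leq1/s$, this matches Theorem~\ref{thm:main} up to the factor $\log^2(r\log s)$. For constant $\eps$ there is a further gap of $\log s$, which we have not closed.

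\subsection{Proof ideas}

For Theorem~\ref{thm:tails}, choose $\lfloor n/2\rfloor$ disjoint transpositions at random. They partition $S_n$ into Boolean cubes, and on each cube our circuit is an ordinary $\AC^0$ circuit. A function of high degree on $S_n$ keeps a constant fraction of its mass at high degree on these cubes. So Tal's bound on the cubes gives the same bound on $S_n$. Embedded cubes of this kind have been used before, for example by Filmus~\cite{Filmus}. They do not give Theorem~\ref{thm:main} directly, because conditioning a $k$-wise independent distribution on one cube can destroy all of its independence.

For Theorem~\ref{thm:general}, attach to each gate $g$ its low-degree projection $P_g$. Under the uniform distribution, $P_g$ is close to $g$. A $k$-wise independent $\mu$ may have tiny support, so at first we know nothing about the values of $P_g$ under $\mu$. We prove that these polynomials nevertheless obey the gate relations under $\mu$:
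\[
P_fP_g\approx P_{fg},\qquad\text{and in particular}\qquad P_g^2\approx P_g.
\]
At a typical point of $\mu$, the values $P_g$ therefore round to a consistent evaluation of the circuit. They are exact at the inputs, so this is the true evaluation. Rounding stops the errors from growing with the depth.

To prove the relation, we test $P_fP_g-P_{fg}$ against its sign under $\mu$, and represent this test by a polynomial $v$ of some degree $K$. The only difficult term involves the part $B$ of $P_fv$ whose degree is close to $K$. The $L_2$ norm of $B$ can be enormous, but its $L_1$ norm is bounded. We need to show that a short random transposition walk makes $B$ small in $L_1$. If $P_f$ has degree $W$, the product rule shows that running the walk for imaginary time $i\theta$ gives an $L_1$ norm of at most about $e^{2|\theta|\sqrt{WK}}$. Meanwhile every component of $B$ decays at rate $\Omega(K)$ in real time. The Poisson inequality for a half-plane combines these two facts, and the decay wins once $K/W$ exceeds the square of a logarithm.

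The use of complex time to prove decay for functions of high degree is familiar from the work of Mendel and Naor~\cite{MN} and of Eskenazis and Ivanisvili~\cite{EI} on the cube. What makes it work in $L_1$ here is that $B$ comes from a product of two polynomials.

\section{Fourier tails of $\AC^0$ on the symmetric group}

\subsection{The random transposition walk}

\paragraph{Notation.}
Expectations, inner products and norms refer to the uniform distribution on $S_n$ unless a measure is named. For a transposition $\tau$, define
\[
(\partial_\tau u)(\pi)=u(\pi)-u(\pi\tau),\qquad L=\frac1n\sum_\tau\partial_\tau,
\]
where the sum is over all $\binom n2$ transpositions. The operator $L$ is symmetric. For real $t\geq0$, the operator $e^{-tL}$ is an average of translations, so it does not increase the $L_\infty$ norm. We have $V_aV_b\subseteq V_{a+b}$, and $V_j$ is invariant under left and right translation. Every $r$-local function lies in $V_r$.

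For a partition $\lambda$ of $n$, let $U_\lambda$ be the corresponding isotypic component of the space of functions on $S_n$, and put $\ell(\lambda)=n-\lambda_1$. We need two standard facts.

\begin{fact}[\cite{EFP,DS}]\label{fact:rep}
$V_j$ is the orthogonal sum of the $U_\lambda$ with $\ell(\lambda)\leq j$. The sum of all transpositions acts on $U_\lambda$ as the scalar $c(\lambda)=\sum_{(a,b)\in\lambda}(b-a)$, where $(a,b)$ denotes the box in row $a$ and column $b$.
\end{fact}

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item $L$ acts on $U_\lambda$ as a scalar in $[\ell(\lambda)/2,\ \ell(\lambda)]$.
\item If $u\in V_j$, then $\partial_\tau u\in V_j$ and $\frac1n\sum_\tau\norm{\partial_\tau u}_2^2\leq2j\norm u_2^2$.
\item If $u\in V_j$, then $\norm u_\infty\leq n^j\norm u_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\ell=\ell(\lambda)$. The scalar in part 1 is $(\binom n2-c(\lambda))/n$. On one side,
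\[
c(\lambda)\leq\sum_a\frac{\lambda_a(\lambda_a-1)}2\leq\frac{n(\lambda_1-1)}2=\binom n2-\frac{n\ell}2 .
\]
On the other side, list the $\ell$ boxes below the first row, row by row. The $i$th of them lies in row at most $i+1$, so it contributes at least $-i$. Hence
\[
c(\lambda)\geq\binom{n-\ell}2-\binom{\ell+1}2=\binom n2-n\ell.
\]

Part 2 follows from translation invariance, part 1, and the identity $\norm{\partial_\tau u}_2^2=2\ip u{\partial_\tau u}$.

For part 3, note that $1=\sum_b[\pi(1)=b]$. So $V_j$ is spanned by the products of exactly $j$ entries, and $\dim V_j\leq n^{2j}$. If $(e_i)$ is an orthonormal basis of $V_j$, then $\sum_ie_i(\pi)^2$ does not depend on $\pi$, by translation invariance. It therefore equals $\dim V_j$. Now apply Cauchy--Schwarz.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tails}}

We use Tal's theorem in the form that keeps track of the bottom fan-in.

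\begin{lemma}[Tal~\cite{Tal}]\label{lem:tal}
There is an absolute constant $c\geq1$ with the following property. Let $F:\{0,1\}^m\to\{0,1\}$ be computed by an AND/OR circuit of depth $d+1$, with bottom fan-in at most $r$ and at most $s\geq2$ gates above the bottom layer. Put $D_0=c^d\,r(\log s)^{d-1}$. Then for all real $j\geq0$,
\[
\sum_{|T|>j}\widehat F(T)^2\leq c^d\,2^{-j/D_0}.
\]
\end{lemma}

Fix $f\in\AC^0_r(s,d)$ and an integer $j\geq0$. Let $m=\lfloor n/2\rfloor$, and let $M=\{\tau_1,\dots,\tau_m\}$ be a uniformly random set of $m$ disjoint transpositions. The cosets of the group generated by $M$ partition $S_n$ into cubes
\[
\{\pi\tau_1^{y_1}\cdots\tau_m^{y_m}:y\in\{0,1\}^m\}.
\]
On such a cube, each value of the permutation or of its inverse depends on at most one bit of $y$. This has two consequences. First, a function in $V_\ell$ has degree at most $\ell$ in $y$. Second, every input gate of $f$ depends on at most $r$ bits of $y$. Write the input gate as a DNF of width $r$ where it feeds an OR gate, and as a CNF of width $r$ where it feeds an AND gate, and merge. Then Lemma~\ref{lem:tal} applies to $f$ on every cube.

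The operator $N_M=\frac12\sum_{i\leq m}\partial_{\tau_i}$ multiplies each Fourier character of each cube by its degree. Let $Q_M$ be the projection onto the eigenspaces of $N_M$ with eigenvalue greater than $j/8$. Averaging Lemma~\ref{lem:tal} over the cubes gives
\begin{equation}\label{eq:cubes}
\ip f{Q_Mf}\leq c^d\,2^{-j/(8D_0)}\qquad\text{for every }M.
\end{equation}
The operator $\E_MQ_M$ is convolution with a class function. So it acts on each $U_\lambda$ as a scalar $q_\lambda\geq0$.

We claim that $q_\lambda\geq1/8$ whenever $\ell=\ell(\lambda)>j$. Take a unit vector $u\in U_\lambda$. Let $Z$ be the random variable obtained by choosing $M$, and then choosing an eigenvalue of $N_M$ with probability equal to the squared norm of the corresponding component of $u$. Then $q_\lambda=\Pr[Z>j/8]$. We have $Z\leq\ell$ always, because $u\in V_\ell$. By Lemma~\ref{lem:basic},
\[
\E Z=\frac m2\cdot\frac{n\ip u{Lu}}{\binom n2}=\frac m{n-1}\ip u{Lu}\geq\frac\ell4 .
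\]
Since $\E Z\leq\ell/8+\ell\Pr[Z>\ell/8]$, the claim follows.

Together with \eqref{eq:cubes}, the claim gives
\[
\norm{f-\Pi_jf}_2^2\leq8c^d\,2^{-j/(8D_0)}.
\]
The left side is at most $1$. So with $b=\lceil\log(8c^d)\rceil\geq3$ we have
\[
\norm{f-\Pi_jf}_2\leq\norm{f-\Pi_jf}_2^{2/b}\leq2\cdot2^{-j/(8bD_0)}.
\]
Taking $D=\lceil8bD_0\rceil$ proves the theorem.\qed

\section{Fooling circuits with concentrated gates}\label{sec:fool}

\subsection{Products of polynomials at imaginary time}

\begin{lemma}\label{lem:imag}
For $p\in V_W$, $v\in V_K$ and real $\theta$,
\[
\norm{e^{i\theta L}(pv)}_1\leq e^{2|\theta|\sqrt{WK}}\,\norm p_2\norm v_2 .
\]
\end{lemma}

\begin{proof}
We work with the complexifications of $V_W$ and $V_K$, to which part 2 of Lemma~\ref{lem:basic} also applies. Give $V_W\otimes V_K$ the projective norm
\[
\norm X_*=\inf\Bigl\{\sum_a\norm{p_a}_2\norm{v_a}_2\ :\ X=\sum_ap_a\otimes v_a\Bigr\}.
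\]
To bound the norm of a linear map defined on this space, it suffices to consider tensors of the form $p\otimes v$. By Cauchy--Schwarz, the multiplication map $\mathsf m(p\otimes v)=pv$ is a contraction into $L_1$.

The product rule
\[
\partial_\tau(pv)=(\partial_\tau p)v+p(\partial_\tau v)-(\partial_\tau p)(\partial_\tau v)
\]
gives $L\mathsf m=\mathsf m(A-\Gamma)$, where
\[
A=L\otimes I+I\otimes L,\qquad\Gamma=\frac1n\sum_\tau\partial_\tau\otimes\partial_\tau .
\]
Both operators preserve $V_W\otimes V_K$, so $e^{i\theta L}\mathsf m=\mathsf m\,e^{i\theta(A-\Gamma)}$.

The map $e^{i\theta A}=e^{i\theta L}\otimes e^{i\theta L}$ is an isometry for $\norm\cdot_*$, since each factor is unitary. By Cauchy--Schwarz and Lemma~\ref{lem:basic},
\[
\norm{\Gamma(p\otimes v)}_*\leq\frac1n\sum_\tau\norm{\partial_\tau p}_2\norm{\partial_\tau v}_2\leq2\sqrt{WK}\,\norm p_2\norm v_2 .
\]
The Lie product formula
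\[
e^{i\theta(A-\Gamma)}=\lim_{N\to\infty}\bigl(e^{i\theta A/N}e^{-i\theta\Gamma/N}\bigr)^N
\]
now shows that $e^{i\theta(A-\Gamma)}$ has norm at most $e^{2|\theta|\sqrt{WK}}$.
\end{proof}

From this we obtain decay at real times, even when the test function is only known to be bounded.

\begin{lemma}\label{lem:decay}
Let $K\geq2W\geq2$. Let $p\in V_W$ and $v\in V_K$ be such that $p$, $v$ and $\Pi_{K-W}(pv)$ all have $L_2$ norm at most $1$. Put $B=pv-\Pi_{K-W}(pv)$. Then for every $g$ with $\norm g_\infty\leq1$ and every $t\in(0,1]$,
\[
|\ip B{e^{-tL}g}|\leq2\exp\Bigl(-\frac{tK}4+2t\sqrt{WK}\Bigl(\ln\frac{\ln n}t+2\Bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
Define $\psi(z)=e^{zK/4}\E[g\cdot e^{-zL}B]$. Since $B\perp V_{K-W}$, every eigenvalue of $L$ that occurs in $B$ is at least $(K-W)/2\geq K/4$. So $\psi$ is an entire function that is bounded on the closed right half-plane.

We have two bounds on the imaginary axis. Put $\alpha=2\sqrt{WK}$. By Lemma~\ref{lem:imag} and the unitarity of $e^{-i\theta L}$,
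\[
|\psi(i\theta)|\leq\norm{e^{-i\theta L}(pv)}_1+\norm{\Pi_{K-W}(pv)}_2\leq2e^{\alpha|\theta|}.
\]
By part 3 of Lemma~\ref{lem:basic},
\[
|\psi(i\theta)|\leq\norm B_2\leq\norm p_\infty\norm v_2\leq n^W\leq e^{\alpha\ln n}.
\]
Hence $\ln|\psi(i\theta)|\leq\ln2+\alpha\min(|\theta|,\Theta)$, where $\Theta=\ln n>1$. The Poisson inequality for bounded holomorphic functions on the half-plane gives
\begin{align*}
\ln|\psi(t)|&\leq\ln2+\frac{2\alpha}\pi\int_0^\infty\frac{t\min(\theta,\Theta)}{t^2+\theta^2}\,d\theta\\
&\leq\ln2+\frac{2\alpha t}\pi\Bigl(\frac12\ln\Bigl(1+\frac{\Theta^2}{t^2}\Bigr)+1\Bigr)
\leq\ln2+\alpha t\Bigl(\ln\frac\Theta t+2\Bigr).
\end{align*}
Finally, $\ip B{e^{-tL}g}=e^{-tK/4}\psi(t)$ because $L$ is symmetric.
\end{proof}

\subsection{Low-degree projections respect multiplication}

\paragraph{Notation.}
Given positive integers $D$ and $J$, set
\begin{equation}\label{eq:params}
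W=5JD,\qquad H=\ln(32D\ln n)+2,\qquad K=\lceil256H^2\rceil\,W .
\end{equation}
Note that $H\geq5$. Write $P_f=\Pi_Wf$, and let $\mu$ be a $2K$-wise independent distribution. Functions in $V_{2K}$ have the same mean under $\mu$ as under the uniform distribution. In particular,
\begin{equation}\label{eq:isometry}
\norm u_{L_2(\mu)}=\norm u_2\qquad\text{for all }u\in V_K .
\end{equation}

\begin{lemma}\label{lem:product}
If $f$, $g$ and $fg$ are $D$-concentrated Boolean functions, then
\[
\E_\mu|P_fP_g-P_{fg}|\leq10\cdot2^{-J}.
\]
\end{lemma}

\begin{proof}
Put $p=P_f$ and $\eta=2\cdot32^{-J}$. Each of $f$, $g$ and $fg$ is within $\eta$ of its projection in $L_2$, and $\norm p_2\leq1$.

\smallskip\noindent\emph{Step 1: passing to the uniform distribution.}
Let $\sigma:S_n\to\{-1,1\}$ be the sign of $pP_g-P_{fg}$. Let $v\in V_K$ be the polynomial defined by
\[
\ip vu=\E_\mu[\sigma u]\qquad\text{for all }u\in V_K .
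\]
By \eqref{eq:isometry}, $\norm v_2\leq1$. If $u\in V_{K-W}$, then $pu\in V_K$. So Cauchy--Schwarz under $\mu$, together with \eqref{eq:isometry}, gives
\[
|\ip{pv}u|=\Bigl|\E_\mu[\sigma pu]\Bigr|\leq\norm p_2\norm u_2\leq\norm u_2 .
\]
Thus $\norm{\Pi_{K-W}(pv)}_2\leq1$, and Lemma~\ref{lem:decay} applies to $B=pv-\Pi_{K-W}(pv)$.

Since $pP_g-P_{fg}\in V_K$, the quantity to be bounded equals
\[
\ip v{pP_g-P_{fg}}=\ip{pv}{P_g-g}+\ip v{(p-f)g}+\ip v{fg-P_{fg}} .
\]
The last two terms are at most $\eta$ each. In the first term, write $pv=\Pi_{K-W}(pv)+B$ and use $B\perp P_g$. This gives
\begin{equation}\label{eq:reduce}
\E_\mu|pP_g-P_{fg}|\leq3\eta+|\ip Bg| .
\end{equation}

\smallskip\noindent\emph{Step 2: smoothing $g$.}
Define
\[
R(y)=\sum_{j=J}^{2J}\binom{2J}jy^j(1-y)^{2J-j}=\sum_{j=J}^{2J}a_jy^j .
\]
Then $\sum_j|a_j|\leq9^J$, and $0\leq R\leq1$ on $[0,1]$. For $y\in[31/32,1]$ we have $1-R(y)\leq4^J32^{-J}=8^{-J}$. Put $t_0=1/(32JD)$ and
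\[
G=g-R(e^{-t_0L})g=g-\sum_{j=J}^{2J}a_je^{-jt_0L}g .
\]
Clearly $\norm G_\infty\leq1+9^J$. On $V_{JD}$ the eigenvalues of $e^{-t_0L}$ are at least $31/32$, and the part of $g$ orthogonal to $V_{JD}$ has norm at most $2\cdot2^{-J}$. Therefore $\norm G_2\leq8^{-J}+2\cdot2^{-J}\leq3\cdot2^{-J}$.

Now decompose
\[
B=\bigl(fv-\Pi_{K-W}(pv)\bigr)+(p-f)v .
\]
The first summand has $L_2$ norm at most $2$, and the second has $L_1$ norm at most $\eta$. Hence
\begin{equation}\label{eq:rough}
|\ip BG|\leq6\cdot2^{-J}+\eta(1+9^J)\leq8\cdot2^{-J}.
\end{equation}

\smallskip\noindent\emph{Step 3: the smooth part.}
Each time $t=jt_0$ with $J\leq j\leq2J$ lies in $[1/(32D),1/(16D)]$. For such $t$ we have $\ln((\ln n)/t)+2\leq H$. The choice of $K$ gives $2H\sqrt{WK}\leq K/8$. So Lemma~\ref{lem:decay} yields
\[
|\ip B{e^{-tL}g}|\leq2e^{-tK/8}\leq2e^{-K/(256D)}\leq2e^{-5JH^2}\leq2e^{-125J}.
\]
It follows that $|\ip B{g-G}|\leq2\cdot9^Je^{-125J}\leq2^{-J}$. Combining this with \eqref{eq:reduce}, \eqref{eq:rough} and $3\eta\leq2^{-J}$ proves the lemma.
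\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $\gamma=10\cdot2^{-J}$, and choose $J=O(\log(S/\eps))$ so that
\[
2\gamma+2\sqrt{200S\gamma}\leq\eps .
\]
Take $k=2K$, with $K$ as in \eqref{eq:params}. This has the size claimed. Let $\mu$ be $k$-wise independent.

Call a permutation \emph{good} if the following hold at that permutation:
\begin{itemize}
\item $|P_g^2-P_g|\leq1/100$ for every gate $g$;
\item $|P_fP_h-P_g|\leq1/100$ for every AND gate $g=f\wedge h$.
\end{itemize}
By Lemma~\ref{lem:product}, each of these at most $2S$ quantities has mean at most $\gamma$ under $\mu$. By Markov's inequality and a union bound, a permutation drawn from $\mu$ is good except with probability at most $200S\gamma$.

For every real $x$, the distance from $x$ to $\{0,1\}$ is at most $2|x^2-x|$. We claim that at a good permutation, every gate $g$ satisfies
\begin{equation}\label{eq:round}
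|P_g-g|\leq2|P_g^2-P_g|\leq1/50 .
\end{equation}
We argue by induction through the circuit. An input gate lies in $V_D\subseteq V_W$, so $P_g=g$. At a NOT gate, $P_{1-f}=1-P_f$, and both sides of \eqref{eq:round} are unchanged. At an AND gate $g=fh$, the induction hypothesis gives
\[
|P_g-g|\leq\frac1{100}+|P_fP_h-fh|\leq\frac1{100}+\frac2{50}+\frac1{2500}<\frac12 .
\]
So $g$ is the element of $\{0,1\}$ nearest to $P_g$, and \eqref{eq:round} follows.

Let $g$ be the output gate. We have $\E_\mu P_g=\E P_g=\E g$. Also $\norm{g-P_g}_{L_2(\mu)}\leq2$, by \eqref{eq:isometry}. Using \eqref{eq:round} on the good permutations and Cauchy--Schwarz on the others, we conclude that
\[
\Bigl|\E_\mu g-\E g\Bigr|\leq\E_\mu|g-P_g|\leq2\gamma+2\sqrt{200S\gamma}\leq\eps.\qedhere
\]
\end{proof}

\begin{remark}
The proof shows that the single polynomial $\Pi_Wg$ approximates $g$ in $L_1(\mu)$ for every $k$-wise independent $\mu$. Also, apart from the product rule and the inclusion $V_aV_b\subseteq V_{a+b}$, it uses the group only through Lemma~\ref{lem:basic}. So it applies to other reversible walks with these properties, such as the usual walk on the Boolean cube.
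\end{remark}

\subsection{Application to $\AC^0$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a circuit in $\AC^0_r(s,d)$, replace each gate by a chain of gates of fan-in two, and eliminate OR gates by De Morgan's laws. The new circuit has $S=O(s^2)$ gates. Up to negation, each of them computes an input gate, or the AND or OR of some of the inputs of one original gate. Each therefore computes a function in $\AC^0_r(s,d)$.

By Theorem~\ref{thm:tails}, all these functions are $D$-concentrated, where $r\leq D\leq C_0^d\,r(\log s)^{d-1}$. The input gates lie in $V_r\subseteq V_D$, so Theorem~\ref{thm:general} applies. Since $s\geq n$, we have $\log(D\log n)=O(d\log(r\log s))$. The resulting factor $d^2$ is absorbed into $C^d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:designs}]
Let $w$ be the fixed string. Draw $x$ from $\nu$, and then draw $\pi$ uniformly among the permutations with $w_{\pi(i)}=x_i$ for all $i$. If $\nu=U$, then $\pi$ is uniform.

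Fix $k'\leq k$ distinct points $i_1,\dots,i_{k'}$ and distinct values $j_1,\dots,j_{k'}$. The probability that $\pi(i_a)=j_a$ for all $a$ equals
\[
\Pr_{x\sim\nu}[x_{i_a}=w_{j_a}\text{ for all }a]
\]
times a factor that depends only on $w$ and the values $j_a$. It is therefore the same for $\nu$ as for $U$, which means that $\pi$ is $k$-wise independent. A predicate of $x_i$ is a $1$-local function of $\pi$, so Theorem~\ref{thm:main} applies.

A $k$-design is also a $k'$-design for all $k'\leq k$. By inclusion--exclusion, the indicator vector of a random block has the same $k$-wise marginals as that of a random set of the same size.
\end{proof}

\section{The independence required for permutations}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $i\leq u$, let $b_i=[\pi(2i-1)>\pi(2i)]$. For a uniform permutation these bits are independent and uniform. Let $\mu$ be the uniform distribution conditioned on $b_1\oplus\cdots\oplus b_u=1$.

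Any set $I$ of at most $u-1$ positions misses one of the pairs $\{2i-1,2i\}$. Swapping the values at this pair is a bijection of $S_n$ that keeps the values on $I$ and flips the parity. So the values on $I$ are independent of the parity, and $\mu$ is $(u-1)$-wise independent.

Split the bits into $t$ blocks of size $ra^{d-1}$, and accept if every block has even parity. The acceptance probability is $2^{-t}$ under the uniform distribution and $0$ under $\mu$. The parity of $r$ of the bits is a $2r$-local function, so each block parity is a parity of $a^{d-1}$ input gates. The standard circuit for such a parity has depth $d$, size $O(a^{d-1}2^a)$, and an AND gate at the top. Merging the $t$ top gates gives the required circuit.
\end{proof}

\section{Open questions}

\paragraph{Constant error.}
For constant $\eps$ and fixed $r,d\geq2$, the independence required lies between $(\log s)^{d-1}$ and $(\log s)^d(\log\log s)^2$, up to constant factors. We expect the lower bound to be the truth, as Linial and Nisan conjectured for bits. The extra factor of $\log s$ in our bound comes from the union bound over gates.

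\paragraph{The squared logarithm.}
The factor $H^2$ in \eqref{eq:params} comes from the Poisson integral of $|\theta|$ in Lemma~\ref{lem:decay}. We do not know whether Theorem~\ref{thm:general} holds with $k=O(D\log(S/\eps))$.

\paragraph{Linear sources.}
Does an analogue of Theorem~\ref{thm:main} hold for the uniform distribution on an arbitrary binary linear code? This is closely related to the questions in~\cite{BDFIKS}. Our argument needs moves that change few coordinates, and a code of large distance has none.

{\small
\begin{thebibliography}{99}

\bibitem{AL} N.~Alon and S.~Lovett. Almost $k$-wise vs.\ $k$-wise independent permutations, and uniformity for general group actions. \emph{Theory Comput.} 9, 2013.

\bibitem{Bazzi} L.~Bazzi. Polylogarithmic independence can fool DNF formulas. \emph{SIAM J. Comput.} 38, 2009.

\bibitem{BDFIKS} A.~Bogdanov, K.~Dinesh, Y.~Filmus, Y.~Ishai, A.~Kaplan and A.~Srinivasan. Bounded indistinguishability for simple sources. In \emph{Proc.\ ITCS}, 2022.

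\bibitem{BIVW} A.~Bogdanov, Y.~Ishai, E.~Viola and C.~Williamson. Bounded indistinguishability and the complexity of recovering secrets. In \emph{Proc.\ CRYPTO}, 2016.

\bibitem{Braverman} M.~Braverman. Polylogarithmic independence fools $\AC^0$ circuits. \emph{J. ACM} 57, 2010.

\bibitem{CGMV} G.~Chandrasekaran, J.~Gaitonde, A.~Moitra and A.~Vasilyan. Low-degree learning from localization schemes. arXiv:2604.06109, 2026.

\bibitem{DS} P.~Diaconis and M.~Shahshahani. Generating a random permutation with random transpositions. \emph{Z. Wahrsch. Verw. Gebiete} 57, 1981.

\bibitem{EFP} D.~Ellis, E.~Friedgut and H.~Pilpel. Intersecting families of permutations. \emph{J. Amer. Math. Soc.} 24, 2011.

\bibitem{EI} A.~Eskenazis and P.~Ivanisvili. Polynomial inequalities on the Hamming cube. \emph{Probab. Theory Related Fields} 178, 2020.

\bibitem{FYYZ} W.~Feng, X.~Yang, Y.~Yu and Y.~Zhang. Learning $\AC^0$ under locally sampleable graphical models. arXiv:2607.08303, 2026.

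\bibitem{Filmus} Y.~Filmus. Boolean functions on $S_n$ which are nearly linear. \emph{Discrete Analysis}, 2021.

\bibitem{HS} P.~Harsha and S.~Srinivasan. On polynomial approximations to $\AC^0$. \emph{Random Structures Algorithms} 54, 2019. arXiv:1604.08121.

\bibitem{KNR} E.~Kaplan, M.~Naor and O.~Reingold. Derandomized constructions of $k$-wise (almost) independent permutations. \emph{Algorithmica} 55, 2009.

\bibitem{KLP} G.~Kuperberg, S.~Lovett and R.~Peled. Probabilistic existence of regular combinatorial structures. \emph{Geom. Funct. Anal.} 27, 2017.

\bibitem{LMN} N.~Linial, Y.~Mansour and N.~Nisan. Constant depth circuits, Fourier transform, and learnability. \emph{J. ACM} 40, 1993.

\bibitem{LN} N.~Linial and N.~Nisan. Approximate inclusion-exclusion. \emph{Combinatorica} 10, 1990.

\bibitem{LTV} T.~Liu, S.~Tessaro and V.~Vaikuntanathan. The $t$-wise independence of substitution-permutation networks. In \emph{Proc.\ CRYPTO}, 2021.

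\bibitem{LV} M.~Luby and B.~Veli\v{c}kovi\'{c}. On deterministic approximation of DNF. \emph{Algorithmica} 16, 1996.

\bibitem{MN} M.~Mendel and A.~Naor. Nonlinear spectral calculus and super-expanders. \emph{Publ. Math. IH\'ES} 119, 2014.

\bibitem{Razborov} A.~Razborov. A simple proof of Bazzi's theorem. \emph{ACM Trans. Comput. Theory} 1, 2009.

\bibitem{Tal} A.~Tal. Tight bounds on the Fourier spectrum of $\AC^0$. In \emph{Proc.\ CCC}, 2017.

\end{thebibliography}
}

\end{document}
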